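\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem*{not*}{\bf Notation}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title[Birational superrigidity and K-stability]
{Birational superrigidity and K-stability of Fano manifolds of index one and small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Fano manifold in $\P^{n+r}$ of index $1$ and dimension $n\geq 4r$ is birationally superrigid and K-stable, with no further assumption on the embedding.
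If it is projectively normal, then $n\geq 3r+4$ suffices.
These properties were obtained for $n\geq 10r$ by Zhuang for complete intersections and by Suzuki for projectively normal manifolds.
\end{abstract}

\maketitle

\section{Introduction}
Birational superrigidity and K-stability are properties of a Fano manifold which come from birational geometry and from K\"ahler geometry, respectively.
A Fano manifold of Picard number $1$ is {\it birationally superrigid} if its only birational maps to total spaces of Mori fiber spaces are isomorphisms.
This is a strong form of irrationality.
A Fano manifold is {\it K-stable} if all its non-trivial normal test configurations have positive Donaldson--Futaki invariant.
It then carries a K\"ahler--Einstein metric \cite{CDS, T}.
Stibitz and Zhuang \cite{SZ} showed that the first property implies the second when the alpha invariant is greater than $1/2$.

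Smooth hypersurfaces of index $1$ and dimension at least $3$ are birationally superrigid by a series of works beginning with Iskovskikh--Manin \cite{IM} and completed by de Fernex \cite{dF} (see \cite{K2} for the history). They are K-stable by Fujita \cite{Fuj}.
For general complete intersections, see Pukhlikov \cite{P1} on superrigidity and Campo--DeVleming--Duarte Guerreiro \cite{CDG} on K-stability.
Zhuang \cite{Z} established both properties for all smooth complete intersections of index $1$, codimension $r$ and dimension $n\geq 10r$.
Suzuki \cite[Theorem 1.1]{S2} extended this to projectively normal Fano manifolds in the same range.

We remove the projective normality and lower the bound from $10r$ to $4r$:

\begin{thm}\label{t1}
Let $X\subset\P^{n+r}$ be a Fano manifold of index $1$ and dimension $n\geq 4r$, where $r\geq 1$.
Then $X$ is birationally superrigid and K-stable.
\end{thm}

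Keeping the assumption of \cite{S2}, we can go further:

\begin{thm}\label{t2}
Let $X\subset\P^{n+r}$ be a projectively normal Fano manifold of index $1$ and dimension $n\geq 3r+4$.
Then $X$ is birationally superrigid and K-stable.
For all sufficiently large $r$, it is enough to assume $n\geq 3r-2$.
\end{thm}

\begin{rem}
Both theorems improve on \cite{Z} already for complete intersections.
According to the Hartshorne conjecture, there should be no other examples when $n>2r$; for Fano manifolds of codimension $2$, see \cite{BC, Pa}.
Our proofs do not use any case of the conjecture.
One expects Theorem \ref{t1} to hold in the whole range $n>2r$, and we do not prove this.
\end{rem}

There are two key steps.
The first is a new multiplicity bound.
The bounds of Pukhlikov \cite[Proposition 5]{P2} and Suzuki \cite[Proposition 2.1]{S1}, \cite[Proposition 3.1]{S2} control the self-intersection of a movable linear system away from a subset of dimension at most $2r-1$.
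We prove a somewhat weaker inequality which holds away from a subset of dimension at most $r$.
The second is a replacement for the count of sections in \cite{Z, S2}, where projective normality is used.
We apply B\'ezout's theorem to generators of a multiplier ideal, so that only the degree of $X$ matters, and we bound the degree by $\binom{n+r+1}{r}$.
The overall strategy, which is to study the multiplier ideal of a multiple of the linear system on a linear section, is due to de Fernex \cite{dF} and Zhuang \cite{Z}.

Section $2$ treats the Chern classes of the normal bundle and the degree bound.
Section $3$ contains the multiplicity bounds.
Theorems \ref{t1} and \ref{t2} are deduced from more precise statements in Sections $4$ and $5$.

We work over $\C$.

\begin{not*}
Let $X\subset\P(V)=\P^{n+r}$ be a smooth projective variety of dimension $n$.
We always assume $r\geq 1$ and $n\geq r+2$.
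\begin{itemize}
\item We write $H$ for the hyperplane class and $d$ for the degree of $X$.
The Barth--Larsen theorem \cite[Section 3.2]{L} gives $\Pic(X)=\Z H$.
Thus $-K_X=H$ if $X$ is Fano of index $1$.
\item Projective spaces and projective bundles parametrize lines.
The affine cone over $Z\subset \P(V)$ is $\widehat{Z}\subset V$.
\item We write $N_X$ for the normal bundle and $S$ for the bundle of affine tangent spaces of $X$, so that there are exact sequences
\begin{gather*}
0\rightarrow S\rightarrow V\otimes\cO_X\rightarrow N_X(-1)\rightarrow 0,\\
0\rightarrow \cO_X\rightarrow S(1)\rightarrow T_X\rightarrow 0.
\end{gather*}
\item For a cycle $\gamma$ and a subvariety $Z$, the multiplicity of $\gamma$ at a general point of $Z$ is $e_Z(\gamma)$.
For an ideal $\mathfrak{a}$ of finite colength in a regular local ring, $\ord(\mathfrak a)$ is its order and $e(\mathfrak a)$ is its Samuel multiplicity.
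\item For a divisorial valuation $v$, we write $A(v)$ for its log discrepancy and $v(\cM)$ for its minimum on the members of a linear system $\cM$.
The log canonical threshold is denoted by $\lct$.
\end{itemize}
Our references are \cite{F} for intersection theory and \cite{K1, L} for singularities of pairs and multiplier ideals.
\end{not*}

\section{The Chern classes of the normal bundle}
We consider the following condition $(\dagger)$ on $X$:
there are rational numbers $f_0,\dots,f_r$ such that
\[
c_i(N_X(-1))=f_i\cdot H^i\in H^{2i}(X,\Q)\quad\text{for }0\leq i\leq r.
\]
When it holds, we put $f(t)=\sum f_it^i$, and $f_i=0$ for $i<0$ and $i>r$.
We have $f_0=1$, and $f_i\geq 0$ because $N_X(-1)$ is globally generated.
In particular, $f(t)>0$ for $t>0$.

The following observation is contained in the proof of \cite[Lemma 2.2]{S2}.

\begin{lem}\label{l1}
If $n\geq 3r-2$, then the condition $(\dagger)$ holds and $f(1)=d$.
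\end{lem}
\begin{proof}
By Barth's theorem \cite[Theorem 3.2.1]{L}, we have $H^{2i}(X,\Q)=\Q\cdot H^i$ for $2i\leq n-r$, hence for $i\leq r-1$.
The self-intersection formula \cite[Corollary 6.3]{F} reads
\[
d\cdot H^r=c_r(N_X)=\sum_{i=0}^r c_i(N_X(-1))\cdot H^{r-i}.
\]
This gives both the remaining case $i=r$ and the value of $f(1)$.
\end{proof}

\begin{prop}\label{p1}
If $X$ is Fano and $n\geq 3r-2$, then
\[
d\leq\binom{n+r+1}{r}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{l1}, it suffices to prove $f_i\leq\binom{n+i}{i}$ for $1\leq i\leq r$.
We count sections of $\Sym^kS^{\vee}$ in the manner of the Le Potier--Simpson estimate \cite[Section 3.3]{HL}.

A subsheaf of $\Omega_X$ of rank $p>0$ and determinant $\cO_X(a)$ gives a non-zero section of $\Omega^p_X(-a)$.
Since $H^0(X,\Omega_X^p)=0$, we have $a<0$.
Hence all the Harder--Narasimhan factors of $\Omega_X$ have negative slope.
We fix $l\gg 0$ and a flag
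\[
X=Y_n\supset Y_{n-1}\supset\dots\supset Y_1\supset Y_0
\]
cut out by general hypersurfaces of degree $l$.
These factors remain semistable on the curve $Y_1$ by Flenner's restriction theorem \cite[Theorem 7.1.1]{HL}.
Therefore $T_X|_{Y_1}$ is nef, and so are $S(1)|_{Y_1}$ and its symmetric powers.

For $k>0$, we put
\[
h_j(a)=h^0\bigl(Y_j,(\Sym^kS^{\vee})(-a)|_{Y_j}\bigr).
\]
The nefness gives $h_1(a)=0$ for $a>k$.
For $j\geq 1$, we have
\[
h_j(a)\leq h_j(a+l)+h_{j-1}(a),
\]
and $h_j(a)=0$ for $a\gg 0$.
By induction on $j\geq 1$, it follows that $h_j(a)=0$ for $a>k$, and hence that
\[
h_j(a)\leq\sum_{b\geq 0,\ a+bl\leq k}h_{j-1}(a+bl).
\]
Since $h_0(a)=\binom{n+k}{n}dl^n$ for every $a$, we obtain
\[
h_i(0)\leq\binom{\lfloor k/l\rfloor+i}{i}\binom{n+k}{n}dl^n
=\frac{dl^{n-i}}{i!\,n!}k^{n+i}+O(k^{n+i-1}).
\]
On the other hand, the line bundle $\cO(1)$ on $\P(S|_{Y_i})$ is globally generated.
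Its top self-intersection number is $f_idl^{n-i}$, because $c(S)^{-1}=c(N_X(-1))$.
The asymptotic Riemann--Roch theorem for nef line bundles gives
\[
h_i(0)=\frac{f_idl^{n-i}}{(n+i)!}k^{n+i}+O(k^{n+i-1}).
\]
We conclude by letting $k\rightarrow\infty$.
\end{proof}

\section{Multiplicity bounds for movable linear systems}
The main result of this section is the following:

\begin{prop}\label{p2}
Assume that $X$ satisfies the condition $(\dagger)$. Let $Z\subset X$ be a subvariety.
\begin{enumerate}
\item[(i)] If $\dim Z\geq r$, then $e_Z(D)\leq k$ for every $D\in|kH|$.
\item[(ii)] Let $D_1,D_2\in|kH|$ be divisors without common components such that $e_Z(D_1)=e_Z(D_2)=\mu$.
If $\dim Z=r+1$, then
\[
e_Z(D_1\cdot D_2)\leq(2k-\mu)^2.
\]
\end{enumerate}
\end{prop}

\begin{rem}
For $n\geq 3r-2$, part (i) is the divisorial case of \cite[Proposition 3.1]{S2}.
That proposition also gives $e_Z(D_1\cdot D_2)\leq k^2$ when $\dim Z\geq 2r$, by two successive residual intersections.
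We use instead a single ruled join, as in the intersection theory of St\"uckrad and Vogel \cite{FOV}, and exploit the non-negativity of all the resulting degrees at once.
\end{rem}

\noindent
{\it Step} $1$:
We blow up the diagonal in the join of $Z$ and $X$.

Let $z=\dim Z$, and let
\[
W=\{[x:y]\in\P(V\oplus V)\mid x\in\widehat{Z},\ y\in\widehat{X}\}.
\]
This is a variety of dimension $n+z+1$.
The linear equations $x=y$ cut out a subscheme $\Delta\subset W$ isomorphic to $Z$.
Near $\Delta$, the map $[x:y]\mapsto[x]$ is a smooth morphism to $Z$ whose fibers are open subsets of $\widehat{X}$, and $\Delta$ is a section of it.
Hence $\Delta$ is regularly embedded, with normal bundle $S(1)|_Z$.

Let $\widetilde{W}\rightarrow W$ be the blow-up along $\Delta$.
Its exceptional divisor is the projective bundle $\pi\colon E=\P(S|_Z)\rightarrow Z$.
We also write $H$ for the pull-back to $\widetilde W$ of the hyperplane class of $\P(V\oplus V)$, and we put
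\[
\xi=H-E.
\]
The map $[x:y]\mapsto[x-y]$ extends to a morphism $\widetilde{W}\rightarrow\P^{n+r}$, and $\xi$ is the pull-back of the hyperplane class.
Thus $H$ and $\xi$ are nef, and
\begin{equation}\label{e1}
\xi^{n+r+1}=0.
\end{equation}
On $E$, the class $H$ is pulled back from $Z$, and $\xi$ is the class of $\cO_{\P(S|_Z)}(1)$.

\begin{lem}\label{l2}
Let $B$ be a $\Q$-cycle of codimension $1$ on $E$. There are $b_0,b_1\in\Q$ such that
\begin{align*}
E\cdot\xi^{n+i}\cdot H^{z-i}&=f_i\deg Z,\\
B\cdot\xi^{n-1+i}\cdot H^{z-i}&=(b_0f_i+b_1f_{i-1})\deg Z
\end{align*}
whenever the exponents are non-negative.
\end{lem}
\begin{proof}
Since $c(S)^{-1}=c(N_X(-1))$, we have
\[
\pi_*(\xi^{n+i}\cap\pi^*\gamma)=c_i(N_X(-1))\cap\gamma
\]
for every cycle $\gamma$ on $Z$.
Taking $\gamma=[Z]$ and using $(\dagger)$, we get the first formula.
By \cite[Theorem 3.3]{F}, the cycle $B$ is rationally equivalent to $b_0\,\xi\cap[E]+\pi^*\beta$ for some $b_0\in\Q$ and some $\Q$-cycle $\beta$ of dimension $z-1$ on $Z$.
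The second formula follows with $b_1=\deg\beta/\deg Z$.
\end{proof}

Let $D\in|kH|$, and put $\nu=e_Z(D)/k$.
Both assertions of Proposition \ref{p2} are unchanged if we replace the divisors by a common multiple.
We may therefore assume that $D$ is cut out by a homogeneous polynomial $F$.
The section $F(y)$ of $\cO_W(k)$ has order exactly $k\nu$ at the generic point of $\Delta$.
It lies in $\mathcal I_\Delta^{k\nu}$ everywhere, since the sheaves $\mathcal I_\Delta^{j}/\mathcal I_\Delta^{j+1}$ are locally free on the variety $\Delta$.
Subtracting $k\nu E$ from its divisor on $\widetilde{W}$, we obtain an effective Cartier divisor $\widetilde{D}$ which does not contain $E$, and
\begin{equation}\label{e2}
\tfrac1k\widetilde{D}\equiv H-\nu E=\nu\xi+(1-\nu)H=\xi+(1-\nu)E.
\end{equation}

\medskip
\noindent
{\it Step} $2$:
We treat one divisor.

\begin{proof}[Proof of Proposition \ref{p2} (i)]
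By the upper semicontinuity of the multiplicity, we may assume $z=r$.
By Lemma \ref{l2}, (\ref{e1}) and (\ref{e2}), we have
\begin{align*}
0&\leq\tfrac1k\widetilde{D}\cdot E\cdot\xi^{n-1+i}\cdot H^{r-i}=(\nu f_i+(1-\nu)f_{i-1})\deg Z\qquad(0\leq i\leq r),\\
0&\leq\tfrac1k\widetilde{D}\cdot\xi^{n+r}=(1-\nu)f_r\deg Z.
\end{align*}
Thus all the coefficients of $f(t)(\nu+(1-\nu)t)$ are non-negative.
It follows that $\nu+(1-\nu)t\geq 0$ for all $t>0$, and so $\nu\leq 1$.
\end{proof}

\noindent
{\it Step} $3$:
We treat two divisors.

\begin{proof}[Proof of Proposition \ref{p2} (ii)]
Now $z=r+1$, and $\nu=\mu/k\leq 1$ by (i).
The divisors $\widetilde{D}_1$ and $\widetilde{D}_2$ have no common component.
We write
\[
\tfrac1{k^2}\widetilde{D}_1\cdot\widetilde{D}_2=B+C,
\]
where $B$ and $C$ are effective $\Q$-cycles of dimension $n+r$, the cycle $B$ is supported on $E$, and no component of $C$ lies in $E$.
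We take $b_0,b_1$ as in Lemma \ref{l2}.
That lemma, for $0\leq i\leq r+1$, shows that all the coefficients of $f(t)(b_0+b_1t)$ are non-negative.
Hence $b_1\geq 0$.

We define
\[
u(t)=(\nu+(1-\nu)t)^2+(1-t)(b_0+b_1t),
\]
and claim that all the coefficients of $f(t)u(t)$ are non-negative.
The cycle $C\cdot E$ is effective. By (\ref{e2}) and $E=H-\xi$, its class is
\[
(\nu\xi+(1-\nu)H)^2\cdot E+(\xi-H)\cdot B.
\]
By Lemma \ref{l2}, the coefficient of $t^i$ in $f(t)u(t)$ is therefore
\begin{equation}\label{e3}
\frac{C\cdot E\cdot\xi^{n-2+i}\cdot H^{r+1-i}}{\deg Z}\geq 0
\end{equation}
for $0\leq i\leq r+1$.
The only remaining coefficient is that of $t^{r+2}$, which equals $((1-\nu)^2-b_1)f_r$.
By (\ref{e1}) and (\ref{e2}), we have
\begin{align*}
0\leq C\cdot\xi^{n+r}&=(1-\nu)^2E\cdot H\cdot\xi^{n+r}-B\cdot\xi^{n+r}\\
&=((1-\nu)^2-b_1)f_r\deg Z.
\end{align*}
This proves the claim.

Consequently $u(t)\geq 0$ for all $t>0$.
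Taking $t=1+s$ with $s>0$ and using $b_1\geq 0$, we get
\[
b_0\leq\inf_{s>0}\frac{(1+(1-\nu)s)^2}{s}=4(1-\nu).
\]
Hence $u(0)=\nu^2+b_0\leq(2-\nu)^2$.

It remains to identify $u(0)$.
By (\ref{e3}) with $i=0$, it is the degree of the restriction of $C\cdot E$ to the fiber $\P(S_x)$ over a general point $x\in Z$.
Near $E$, the fiber of $\widetilde{W}$ over $x$ is the blow-up of $\widehat{X}$ at a point $\hat x\neq 0$ above $x$.
The restriction of $k^2C$ to it is the strict transform of the cone over $D_1\cdot D_2$.
Thus $k^2u(0)$ is the degree of the projective tangent cone of that cycle at $\hat x$, which is $e_Z(D_1\cdot D_2)$.
\end{proof}

\begin{cor}\label{c1}
Assume that $X$ satisfies the condition $(\dagger)$.
Let $\cM\subset|kH|$ be a movable linear system.
Then the pair $\left(X,\frac{9}{5k}\cM\right)$ is Kawamata log terminal (klt) away from a closed subset of dimension at most $r$.
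\end{cor}
\begin{proof}
Suppose that the non-klt locus contains a subvariety $Z$ of dimension $r+1$.
Two general members $D_1,D_2\in\cM$ have no common component and have the same multiplicity $\mu=k\nu$ along $Z$.
We have $0<\nu\leq 1$.
Let $x\in Z$ be a general point, and let $T\subset X$ be a general linear section of dimension $2$ through $x$.
The equations of $D_1$ and $D_2$ generate an ideal $\mathfrak a\subset\cO_{T,x}$ of finite colength, with
\[
\ord(\mathfrak a)=\mu,\qquad e(\mathfrak a)=e_Z(D_1\cdot D_2)\leq(2k-\mu)^2.
\]
In dimension $2$, the inequality of Demailly and Pham \cite[Theorem 1.2]{DP} states
\[
\lct(\mathfrak a)\geq\frac{1}{\ord(\mathfrak a)}+\frac{\ord(\mathfrak a)}{e(\mathfrak a)}.
\]
The threshold does not increase under restriction to $T$. Hence
\[
k\cdot\lct_x(X,\cM)\geq\frac1\nu+\frac{\nu}{(2-\nu)^2}.
\]
The right hand side is greater than $9/5$.
Indeed, with $s=\nu-\frac45\leq\frac15$, we have
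\begin{align*}
5(2-\nu)^2+5\nu^2-9\nu(2-\nu)^2&=\tfrac{4}{125}+\tfrac{8}{25}s+\left(\tfrac{122}{5}-9s\right)s^2\\
&\geq\tfrac{4}{125}+\tfrac{8}{25}s+22s^2>0.
\end{align*}
This contradicts the choice of $Z$.
\end{proof}

\section{Proof of Theorem \ref{t1}}
From now on we put $m=n-r$.
We deduce Theorem \ref{t1} from a criterion in terms of the degree:

\begin{thm}\label{t1'}
Let $X\subset\P^{n+r}$ be a Fano manifold of index $1$, dimension $n>3r$ and degree
\begin{equation}\label{e4}
d\leq m^2\left(\frac{4m}{5(r+2)}\right)^{m-2}.
\end{equation}
Then $X$ is birationally superrigid and K-stable.
\end{thm}

We use two criteria for a Fano manifold $X$ of Picard number $1$.
By the Noether--Fano inequality \cite[Theorem 1.26]{CS}, it is birationally superrigid if $\left(X,\frac1k\cM\right)$ is canonical for every movable linear system $\cM\subset|-kK_X|$.
By \cite[Theorem 1.2]{SZ}, it is K-stable if it is birationally superrigid and
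\[
\alpha(X)=\inf\{k\cdot\lct(X,D)\mid k>0,\ D\in|-kK_X|\}>\tfrac12.
\]
As in \cite{Z}, we first pass to a linear section.

\begin{lem}\label{l3}
Let $X$ be a Fano manifold of index $1$ satisfying the condition $(\dagger)$.
\begin{enumerate}
\item[(i)] Assume that $X$ is not birationally superrigid.
Then there are a smooth linear section $Y\subset X$ of dimension $m$, a movable linear system $\cM\subset|\cO_Y(k)|$, and a divisorial valuation $v$ over $Y$,
such that $\left(Y,\frac9{5k}\cM\right)$ is klt away from a finite set and $v(\cM)>kA(v)$.
\item[(ii)] Let $0<\tau<1/\alpha(X)$.
Then there are a smooth linear section $Y\subset X$ of dimension $m$, a divisor $D\in|\cO_Y(k)|$, and a divisorial valuation $v$ over $Y$,
such that $\left(Y,\frac ckD\right)$ is klt away from a finite set for all $0<c<1$ and $v(D)>\tau kA(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $D\in|kH|$, the closed set $\{x\in X\mid e_x(D)>k\}$ has dimension at most $r-1$ by Proposition \ref{p2} (i).
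The pair $\left(X,\frac1kD\right)$ is canonical away from this set by \cite[3.14.1]{K1}.

(i) There is a movable linear system $\cM\subset|kH|$ such that $\left(X,\frac1k\cM\right)$ has a non-canonical center.
By the above, the center has dimension $z\leq r-1$.
After cutting by $z$ general hyperplanes, we have a non-canonical center which is a closed point $x$.
We cut further by $r-z\geq 1$ general hyperplanes through $x$, and call the result $Y$.
By inversion of adjunction, the first of these cuts makes the pair non-log canonical at $x$, and it remains so after the others (see \cite[Section 1]{K2}).
This gives $v$.

The hyperplanes through $x$ have no base point other than $x$.
By Bertini's theorem, $Y$ is smooth and $\cM|_Y$ is movable.
By the same theorem and Corollary \ref{c1}, the pair $\left(Y,\frac9{5k}\cM|_Y\right)$ is klt away from a finite set.

(ii) There is $D\in|kH|$ such that $\left(X,\frac1{\tau k}D\right)$ is not log canonical at some point $x$.
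Let $Y$ be a general linear section of dimension $m$ through $x$.
Then $D|_Y$ has the required properties, again by inversion of adjunction and Bertini's theorem.
\end{proof}

Such a linear section has degree $d$ and $K_Y=(r-1)H$.
Part (i) of the next lemma is the argument of \cite{Z}; part (ii) is our substitute for projective normality.

\begin{lem}\label{l4}
Let $Y$ be a smooth subvariety of a projective space, of dimension $m$ and degree $d$, with $K_Y=(r-1)H$.
Let $\cM\subset|\cO_Y(k)|$ be a linear system whose base locus has codimension at least $s$, where $1\leq s\leq m$.
Let $c>0$ be a rational number such that $\left(Y,\frac ck\cM\right)$ is klt away from a finite set, and let $q>r-1+c$ be an integer.
Let $v$ be a divisorial valuation with $v(\cM)\geq\tau kA(v)$, where $c\tau>1$.
\begin{enumerate}
\item[(i)] There are a closed point $x\in Y$ and an ideal $J\subsetneq\cO_{Y,x}$ such that
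\[
\dim_{\C}\cO_{Y,x}/J\leq h^0(Y,\cO_Y(q)),\qquad\lct(J)<\frac1{c\tau-1}.
\]
\item[(ii)] We have
\[
m^m\tau^s(c\tau-1)^{m-s}\leq(q+1)^{m-s}d.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Since $c\tau>1$, the center of $v$ lies in the non-klt locus, so it is a closed point $x$.
Let $\mathfrak m\subset\cO_{Y,x}$ be the maximal ideal, and let $J$ be the stalk at $x$ of the multiplier ideal $\mathcal J=\mathcal J\left(Y,\frac ck\cM\right)$.
Then $J$ is $\mathfrak m$-primary, and the definition of $\mathcal J$ gives
\begin{equation}\label{e5}
v(g)>\tfrac ckv(\cM)-A(v)\geq(c\tau-1)A(v)\quad\text{for all }g\in J.
\end{equation}
We trivialize $\cO_Y(1)$ near $x$ by a linear form, and let $R_j\subset\cO_{Y,x}$ be the image of $H^0(Y,\cO_Y(j))$.
The Nadel vanishing theorem gives $H^1(Y,\mathcal J(q))=0$.
As $\mathcal J$ defines a finite scheme, it follows that
\[
\cO_{Y,x}=R_q+J.
\]
Together with (\ref{e5}), this proves (i).

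For (ii), we choose generators $t_1,\dots,t_m\in R_1$ of $\mathfrak m$. Then
\[
\cO_{Y,x}=\C+\sum_it_i(R_q+J)\subset R_{q+1}+\mathfrak mJ.
\]
Hence $J=(J\cap R_{q+1})+\mathfrak mJ$, and $J$ is generated by $J\cap R_{q+1}$ by Nakayama's lemma.
Let $g_1,\dots,g_s\in R_k$ be the equations of general members of $\cM$, and let $g_{s+1},\dots,g_m$ be general elements of $J\cap R_{q+1}$.
They form a system of parameters, so $x$ is an isolated point of the intersection of the corresponding $m$ divisors on $Y$.
These divisors belong to globally generated line bundles, so the rest of the intersection contributes non-negatively to their intersection number \cite[Theorem 12.2]{F}.
Therefore
\[
e(g_1,\dots,g_m)\leq k^s(q+1)^{m-s}d.
\]

Let $P$ be a common multiple of the positive integers $v(g_i)$, and let $\mathfrak a$ be the ideal generated by the elements $g_i^{P/v(g_i)}$.
Then $\lct(\mathfrak a)\leq A(v)/P$.
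The inequality $e(\mathfrak a)\lct(\mathfrak a)^m\geq m^m$ of de Fernex, Ein and Musta\c t\u a \cite[Theorem 0.1]{dFEM} and (\ref{e5}) give
\[
e(g_1,\dots,g_m)=e(\mathfrak a)\prod_{i=1}^m\frac{v(g_i)}{P}\geq m^m\prod_{i=1}^m\frac{v(g_i)}{A(v)}\geq m^m(\tau k)^s(c\tau-1)^{m-s}.
\]
Comparing the two estimates, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1'}]
The condition $(\dagger)$ holds by Lemma \ref{l1}.

Suppose that $X$ is not birationally superrigid.
We apply Lemma \ref{l4} (ii) to the linear system of Lemma \ref{l3} (i), with $s=2$, $c=9/5$, $q=r+1$ and some $\tau>1$.
We obtain
\[
m^m\left(\tfrac45\right)^{m-2}<(r+2)^{m-2}d,
\]
which contradicts (\ref{e4}).

Suppose next that $\alpha(X)\leq 1/2$.
We apply Lemma \ref{l4} (ii) to the divisors of Lemma \ref{l3} (ii), with $s=1$ and $q=r$, and let $\tau\rightarrow 2$ and $c\rightarrow 1$ from below.
By (\ref{e4}) and $m\geq 2r+1$, we obtain
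\[
2\leq\frac{(r+1)^{m-1}d}{m^m}\leq(r+1)\left(\tfrac45\right)^{m-2}\leq(r+1)\left(\tfrac45\right)^{2r-1}\leq\tfrac85,
\]
which is absurd.
Thus $\alpha(X)>1/2$, and $X$ is K-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{p1} and Theorem \ref{t1'}, it suffices to prove
\begin{equation}\label{e6}
\binom{n+r+1}{r}\leq m^2\left(\frac{4m}{5(r+2)}\right)^{m-2}\quad\text{for }n\geq 4r.
\end{equation}
When $n$ increases by $1$, the left hand side is multiplied by $\frac{n+r+2}{n+2}<\frac54$, and the right hand side by
\[
\frac{4(m+1)}{5(r+2)}\left(1+\frac1m\right)^m\geq\frac{8(3r+1)}{5(r+2)}>2.
\]
We may therefore assume $n=4r$.
For $r=1$, the inequality is $6\leq 36/5$.

Let $r\geq 2$.
The left hand side of (\ref{e6}) is $\binom{5r+1}{r}$. It equals $55$ for $r=2$, and when $r$ increases by $1$ it is multiplied by
\[
5\cdot\frac{5r+2}{4r+2}\cdot\frac{5r+3}{4r+3}\cdot\frac{5r+4}{4r+4}\cdot\frac{5r+6}{4r+5}<\frac{5^5}{4^4}<13.
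\]
Hence it is at most $55\cdot 13^{r-2}$.
The right hand side is
\[
\frac{25}{16}\left(\frac{12}{5}\right)^{3r}g(r),\quad\text{where }g(r)=(r+2)^2\left(1+\frac2r\right)^{-3r}.
\]
We have $g(2)=1/4$ and $g(3)=3^9/5^7>1/4$.
Since $\log y\leq\frac12(y-y^{-1})$ for $y\geq 1$, we have
\[
(\log g)'(r)=\frac8{r+2}-3\log\left(1+\frac2r\right)\geq\frac{2(r-3)}{r(r+2)}\geq 0\quad\text{for }r\geq 3.
\]
Thus $g(r)\geq 1/4$ for all integers $r\geq 2$.
The right hand side of (\ref{e6}) is therefore at least $\frac{25}{64}\left(\frac{12}5\right)^{3r}>74\cdot 13^{r-2}$, and (\ref{e6}) follows.
\end{proof}

\section{The projectively normal case}
When $X$ is projectively normal, we can combine Corollary \ref{c1} with Zhuang's count of sections.
We put
\[
\sigma(m)=\frac1m\binom{m+\lfloor 4m/5\rfloor}{m}.
\]

\begin{thm}\label{t2'}
Let $X\subset\P^{n+r}$ be a Fano manifold of index $1$ and dimension $n\geq\max\{3r-2,r+2\}$.
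Assume that the restriction map
\[
H^0(\P^{n+r},\cO_{\P^{n+r}}(r+1))\rightarrow H^0(X,\cO_X(r+1))
\]
is surjective, and that
\begin{equation}\label{e7}
\binom{n+r+1}{r+1}<\sigma(n-r).
\end{equation}
Then $X$ is birationally superrigid and K-stable.
\end{thm}

The colength estimate which we need follows from \cite{Z} by a standard averaging argument; see \cite{K2} for related estimates.

\begin{lem}\label{l5}
Let $x$ be a closed point of a smooth variety $Y$ of dimension $m$.
Let $J\subset\cO_{Y,x}$ be an ideal of finite colength with $\lct(J)<5/4$.
Then $\dim_{\C}\cO_{Y,x}/J\geq\sigma(m)$.
\end{lem}
\begin{proof}
By \cite[Lemma 3.4]{Z}, there is $a\in\R_{>0}^m$ with $\frac45\sum a_i<1$ such that
\[
\dim_{\C}\cO_{Y,x}/J\geq\#\{w\in\Z_{\geq 0}^m\mid a\cdot w<1\}.
\]
There are $m\sigma(m)$ vectors $w\in\Z^m_{\geq 0}$ with $\sum w_i\leq 4m/5$.
They form at least $\sigma(m)$ orbits under cyclic permutation of the coordinates.
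The average of $a\cdot w$ over such an orbit is $\frac1m(\sum a_i)(\sum w_i)<1$.
Hence every orbit contains a vector with $a\cdot w<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2'}]
The condition $(\dagger)$ holds by Lemma \ref{l1}.
Suppose that $X$ is not birationally superrigid, or that $\alpha(X)\leq 1/2$.
In either case, Lemma \ref{l3} gives a linear section $Y\subset\P^n$ on which the assumptions of Lemma \ref{l4} hold with $c\leq 9/5$, $c\tau>9/5$ and $q=r+1$.
By Lemma \ref{l4} (i) and Lemma \ref{l5}, we have
\[
\sigma(m)\leq h^0(Y,\cO_Y(r+1)).
\]
The Kodaira vanishing theorem gives $H^i(X,\cO_X(j))=0$ for $0<i<n$ and all $j$.
Hence every section of $\cO_Y(r+1)$ extends to $X$, as in \cite[Lemma 4.2]{S2}, and so is the restriction of a polynomial.
Therefore $h^0(Y,\cO_Y(r+1))\leq\binom{n+r+1}{r+1}$, which contradicts (\ref{e7}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
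For $r\leq 4$, we have $3r+4\geq 4r$ and Theorem \ref{t1} applies.
We assume $r\geq 5$ and verify (\ref{e7}).
In both assertions we have $m\geq 14$ and $n\geq 3r-2$.
Let $p=\lfloor 4m/5\rfloor$, so that $4m-4\leq 5p\leq 4m$. Then
\[
\frac{\sigma(m+1)}{\sigma(m)}\geq\frac{m}{m+1}\left(1+\frac{p}{m+1}\right)>\frac32>\frac{n+r+2}{n+1}.
\]
The last fraction is the factor by which the left hand side of (\ref{e7}) grows when $n$ increases by $1$.
It therefore suffices to treat the smallest value of $n$.

Let $n=3r+4$. Then (\ref{e7}) reads $\binom{4r+5}{r+1}<\sigma(2r+4)$, and the first five cases are as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
r&5&6&7&8&9\\ \hline
\binom{4r+5}{r+1}&177100&1560780&13884156&124403620&1121099408\\
\lfloor\sigma(2r+4)\rfloor&318385&1901359&26190866&365393605&2319141718
\end{array}
\]
We pass from $r$ to $r+5$.
When $r$ increases by $1$, the binomial coefficient is multiplied by
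\[
4\cdot\frac{4r+6}{3r+5}\cdot\frac{4r+7}{3r+6}\cdot\frac{4r+9}{3r+7}<\frac{256}{27},
\]
and $(256/27)^5<77000$.
On the other hand,
\begin{align*}
\frac{\sigma(m+5)}{\sigma(m)}&=\frac m{m+5}\prod_{i=1}^4\frac{m+p+2i}{p+i}\prod_{i=1}^5\frac{m+p+2i-1}{m+i}\\
&\geq\frac m{m+5}\prod_{i=1}^4\left(2+\frac m{4m+5i}\right)\prod_{i=1}^5\left(2-\frac{m+9}{5(m+i)}\right).
\end{align*}
Each factor in the last line increases with $m$. The product exceeds $268$ for $m=14$ and exceeds $300$ for $m=19$.
Hence $\sigma(m+10)>80000\,\sigma(m)$ for $m\geq 14$, and the first assertion follows by induction.

Finally, let $n=3r-2$.
By Stirling's formula, the $r$-th roots of the two sides of (\ref{e7}) tend to
\[
\frac{256}{27}<10\qquad\text{and}\qquad\left(\frac{9^9}{4^4\,5^5}\right)^{2/5}>11,
\]
respectively, as $r\rightarrow\infty$.
This proves the second assertion.
\end{proof}

\end{document}
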